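\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\sm}{{\mathsf m}}
\newcommand{\ba}{{\mathbf a}}
\let\epsilon=\varepsilon
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title{The law of decay rates on large quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distribution of imaginary parts of resonances for large
quantum graphs in which a positive fraction of the vertices carry leads.
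For incommensurate lengths we show that this distribution converges whenever
the graphs converge in the sense of Benjamini and Schramm. For regular graphs
of large girth, with a small density of randomly placed leads, we compute
the limit. It is the law that random matrix theory predicts for overlapping
resonances, and it has a gap ending at the golden rule rate. At bounded
energies we prove convergence of the empirical measure of resonances for
random lengths, and we show that it can fail for equal lengths.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{intr}

Since the work of Kottos--Smilansky \cite{KS}, graphs with infinite leads
have been a standard testing ground for the theory of chaotic scattering.
Background can be found in the book of Berkolaiko--Kuchment \cite{BK} and
in the recent survey \cite{BGn}.

The Fermi golden rule of Lee--Zworski \cite{LZ} gives the rate of decay of
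one resonance born from an embedded eigenvalue. Such narrow resonances
were counted by Gnutzmann--Schanz--Smilansky \cite{GSS} and
Colin de Verdi\`ere--Truc \cite{CT}. In this paper we ask how the decay
rates of \emph{all} resonances of a large graph are distributed.
When there are many open channels, random matrix theory predicts a gap
below the real axis, followed by a cloud of resonances with an explicit
density \cite{HILSS,LSSS,FS}. For graphs, random matrix predictions have
been supported by numerical experiments \cite{KS,KSc} and by nonrigorous
supersymmetric calculations \cite{PW}.

The closest rigorous results are due to Ingremeau. He proved that, when
a vanishing fraction of the vertices carry leads, the empirical measure of
resonances has the same limit as that of the eigenvalues of the closed
graphs \cite{In1}. That limit lives on the real axis and does not see decay
rates. In \cite{In2} he gave evidence that Benjamini--Schramm convergence
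should imply convergence of resonances for any number of leads. The
obstacle is that resonances are eigenvalues of a non-normal problem, and such
eigenvalues need not be determined by local data.

We consider a finite graph without loops, with vertex set $\V$. The edge
$e$ has length $\ell_e$, and the vertex $v$ lies on $d_v\geq1$ edges and
carries $p_v\geq0$ infinite leads. We call this metric graph $\Gamma$ and put
\[ L:=\sum_e\ell_e,\qquad K:=\sum_v p_v . \]
The Hamiltonian $P$ acts as $-\partial_x^2$, with continuity and Kirchhoff
conditions at the vertices. Its resonances are the poles of the meromorphic
continuation of $(P-\lambda^2)^{-1}$ from $\Im\lambda>0$. Away from $0$ they
are the zeros of the secular determinant \eqref{eq:sec}, see \cite{DP,EL}.
We write $\Res(\Gamma)$ for the zeros of that determinant, with
multiplicities. We always assume that
\begin{equation}
\label{eq:ass}
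d_v+p_v\leq D,\qquad d_v\neq p_v,\qquad \ell_e\in\mathcal L,
\end{equation}
where $D$ and the compact set $\mathcal L\subset(0,\infty)$ are fixed.
The second condition is the criterion of Davies--Pushnitski \cite{DP} for
resonances to obey the Weyl law. The \emph{distribution of decay rates} is
the probability measure
\begin{equation}
\label{eq:nu}
\nu_\Gamma:=\lim_{R\to\infty}\frac{\pi}{LR}
\sum_{\lambda\in\Res(\Gamma),\ 0<\Re\lambda<R}\delta_{-\Im\lambda}
\end{equation}
on $[0,\infty)$; existence of the limit is recalled in \S\ref{s:loc}.

We say that $\Gamma_n$ \emph{converges locally}, or in the sense of
Benjamini--Schramm \cite{BS}, to a random rooted graph $(\Gamma_\infty,o)$
if the following holds for every $k$. The ball of combinatorial radius $k$
around a uniformly chosen vertex, together with its lengths and numbers of
leads, converges in law to the corresponding ball around $o$.

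\begin{theo}
\label{t:loc}
Suppose that $\Gamma_n$ satisfy \eqref{eq:ass} and converge locally to
$\Gamma_\infty$, and that the lengths of each $\Gamma_n$ are linearly
independent over $\mathbb Q$. Then $\nu_{\Gamma_n}$ converges weakly to a
probability measure which depends only on the law of $\Gamma_\infty$.
\end{theo}

The limit is given by \eqref{eq:limit}. Beyond \eqref{eq:ass} nothing is
assumed about the number or the position of the leads, and the theorem
covers lattices as well as expanders.

Our second result computes the limit for regular graphs of large girth,
when the density of leads is small. To state it we need the transmission
coefficient of a lead attached to an infinite tree. The map
\begin{equation}
\label{eq:R}
R_\theta m:=\frac{m\cos\theta+\sin\theta}{\cos\theta-m\sin\theta}
\end{equation}
transports $m=u'/(\lambda u)$ along an edge with $\lambda\ell_e=\theta$.
We will show that for $d\geq3$ exactly one probability law on
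$\CC_+=\{\Im m>0\}$ satisfies
\begin{equation}
\label{eq:rde0}
m\overset{\rm law}{=}\sum_{k=1}^{d-1}R_{\varphi_k}m_k .
\end{equation}
Here $m_k$ are copies of $m$, $\varphi_k$ are uniform on $\RR/2\pi\ZZ$, and
all are independent. We put
\begin{equation}
\label{eq:T}
\sm:=\sum_{k=1}^{d}R_{\varphi_k}m_k,\qquad
T:=1-\Big|\frac{\sm-i}{\sm+i}\Big|^2\in(0,1].
\end{equation}
Thus $T$ is the fraction of the flux, sent in through a single lead, that
escapes to infinity in the $d$-regular tree with random phases. Its law
depends only on $d$.

\begin{theo}
\label{t:law}
Let $d\geq3$ and take any sequence of $d$-regular graphs with girth tending
to infinity. Choose the lengths independently from an atomless law on
$\mathcal L$ with mean $\bar\ell$, and attach a lead to each vertex
independently with probability $\rho\in(0,1]$. Then $\nu_{\Gamma_n}$
converges in probability to a deterministic measure $\nu_\rho$, and for
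$0\leq s<1$,
\begin{equation}
\label{eq:law}
\lim_{\rho\to0}\nu_\rho\Big(\Big[0,\frac{\rho}{2d\bar\ell}\,Q(s)\Big]\Big)=s,
\qquad Q(s):=\EE\,\frac{T}{1-sT}.
\end{equation}
\end{theo}

Since $K/4L\to\rho/2d\bar\ell$, the theorem says that $Q$ is the quantile
function of the decay rates measured in units of $K/4L$. The proof is given
in \S\ref{s:law}.

\medskip
\noindent
{\bf Remarks.} 1. If $T$ were constant, the law with quantile function $Q$
would be
\[ t^{-2}\,dt,\qquad T\leq t\leq T/(1-T). \]
This is the random matrix density for many equivalent channels
\cite{HILSS,LSSS,FS}. Formula \eqref{eq:law} is its extension to channels with
different transmission coefficients. As far as we know, this law had
not been proved for any quantum graph.

\noindent
2. The case $s=0$ is a gap: almost all resonances have
\[ |\Im\lambda|\geq \frac{K}{4L}\,\EE\,T, \]
and the constant is optimal. This is the golden rule rate in the form due to
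Weisskopf: a state spread over the graph meets each lead at the rate $1/2L$
and leaves with probability $T$, and its amplitude decays at half the
resulting rate. By \eqref{eq:law} the golden rule gives the edge of the
distribution, while typical resonances decay strictly faster. Compare the
role of the classical decay rate in \cite{LSZ} and in the conjecture of
Jakobson--Naud \cite{JN}.

\noindent
3. The gap can hold only in the sense of density. For a graph with a cycle
and rationally independent lengths, $\nu_\Gamma([0,\epsilon])>0$ for all
$\epsilon>0$, see \cite{CT}. Note also that we let $n\to\infty$ before
$\rho\to0$. We prove nothing about a bounded number of leads or about
correlations between neighbouring resonances.

\medskip

The last theorem concerns bounded energies, which is the setting of
\cite{In1,In2}. The convergence suggested in \cite{In2} holds for random
lengths, but not in general.

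\begin{theo}
\label{t:fixed}
Let $\mu_n:=|\V_n|^{-1}\sum_{\lambda\in\Res(\Gamma_n)}\delta_\lambda$, where
$\Gamma_n$ satisfy \eqref{eq:ass} and $|\V_n|\to\infty$.

\noindent
{\rm(i)} Suppose that the underlying graphs with leads converge locally, and
that the lengths are independent with a common bounded density. Then $\mu_n$
converges vaguely on $\CC$, in probability, to a deterministic measure. The
limit depends only on the local limit and on the density.

\noindent
{\rm(ii)} There is a locally convergent sequence with all lengths equal to $1$
for which neither $\mu_n$ nor $\nu_{\Gamma_n}$ converges.
\end{theo}

All the convergence statements use Girko's Hermitization, see \cite{BC}.
The difficulty with that method is always to control small singular values;
for sparse matrices with independent entries this was achieved by
Sah--Sahasrabudhe--Sawhney \cite{SSS}. In \S\ref{s:weg} we prove such an
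estimate on an arbitrary graph, by combining time reversal symmetry with a
maximum principle. For Theorem~\ref{t:law} we then study the Hermitized
problem on the tree, where it becomes a recursion in hyperbolic three-space.

\section{A Wegner estimate for the secular matrix}
\label{s:weg}

Each edge $e$ gives two directed edges $b$ and $\bar b$, and $b\to v$ means
that $b$ ends at $v$. On functions of directed edges let
$(J\psi)_b=\psi_{\bar b}$. For $u\in\CC^\V$ let $(Eu)_b=u_v$ if $b\to v$.
We regard $d=(d_v)$, $p=(p_v)$ and $z=(z_e)$ as diagonal matrices and put
\[ S:=2E(d+p)^{-1}E^T-I,\qquad M(z):=zJ-S . \]
The matrix $S$ is a direct sum of blocks $S_v$ acting on $\{b:b\to v\}$. The
eigenvalues of $S_v$ belong to $\{-1,(d_v-p_v)/(d_v+p_v)\}$, so $\|S\|\leq1$
and, by \eqref{eq:ass}, $\|S^{-1}\|\leq D$.

An outgoing solution of $(P-\lambda^2)u=0$ equals
$\psi_be^{-i\lambda x}+(S\psi)_be^{i\lambda x}$ on the edge $b\to v$, where $x$
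is the distance to $v$. Matching the two descriptions of each edge gives
\begin{equation}
\label{eq:sec}
\det M(e^{-i\lambda\ell})=0 .
\end{equation}
All solutions lie in the strip $-Y\leq\Im\lambda\leq0$,
$Y:=\log D/\min\mathcal L$.

We will also need the vertex form of \eqref{eq:sec}. For
$z=e^{-i\theta}$, $\theta_e\notin\pi\ZZ$, let
\[ A(\theta):=E^T(J\csc\theta-\cot\theta)E,
\quad\text{so that}\quad d-2E^T(I+zJ)^{-1}E=-iA(\theta). \]
Since $M=(I+zJ)-2E(d+p)^{-1}E^T$, the Sylvester and Woodbury identities give
\begin{gather}
\label{eq:vert}
\det M=\det(p-iA)\prod_e(1-z_e^2)\prod_v(d_v+p_v)^{-1},\\
\label{eq:wood}
(p-iA)^{-1}=(d+p)^{-1}+2(d+p)^{-1}E^TM^{-1}E(d+p)^{-1}.
\end{gather}

\begin{prop}
\label{p:weg}
Suppose that \eqref{eq:ass} holds and that $z_e$ are independent random
variables with
\[ |z_e|\leq r_0<1,\qquad
\PP(|z_e-\zeta|\leq\epsilon)\leq C_0\epsilon
\quad\text{for all }\zeta\in\CC,\ \epsilon>0 . \]
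Then there are $C,c>0$, depending only on $D$, $r_0$ and $C_0$, such that
\begin{equation}
\label{eq:weg}
\EE\tr\,\eta^2(M^*M+\eta^2)^{-1}\leq C|\V|\,\eta^{c},\qquad 0<\eta\leq1 .
\end{equation}
\end{prop}

\begin{proof}
We can assume that $\eta$ is small. Let $W:=(M^*M+\eta^2)^{-1}$ and let
$\psi_b$ be the rows of $\Psi:=\eta W^{1/2}$. Then
$\|\psi_b\|^2=\eta^2W_{bb}\leq1$, and the trace in \eqref{eq:weg} is
$\sum_b\|\psi_b\|^2$. Put $\epsilon:=\eta^{1/4}$ and call an edge
$e=\{b,\bar b\}$ \emph{bad} if both $\|\psi_b\|$ and $\|\psi_{\bar b}\|$ exceed
$\epsilon$.

We first show that approximate null vectors travel in one direction only on
most edges:
\begin{equation}
\label{eq:bad}
\PP(e\text{ is bad})\leq C\eta^{1/4}.
\end{equation}
Fix all variables except $\zeta=z_e$. The Cauchy--Binet formula gives
$\det(M^*M+\eta^2)=\|f(\zeta)\|^2$, where $f$ is the vector of maximal minors
of $\binom{M}{\eta I}$. Since $\zeta$ occurs in two entries, $f$ is a
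polynomial of degree at most $2$. Let $J_e:=\partial_\zeta M$, which exchanges
$b$ and $\bar b$ and vanishes elsewhere. Since $M=M^T$, we have
$(MM^*+\eta^2)^{-1}=\overline W$, and hence
\[ \partial_\zeta\partial_{\bar\zeta}\log\det(M^*M+\eta^2)
=\eta^2\tr(WJ_e\overline WJ_e)
=2\eta^2\big(W_{bb}W_{\bar b\bar b}+|W_{b\bar b}|^2\big). \]
The left hand side is at most $\|f'\|^2/\|f\|^2$, so
\[ \|\psi_b\|\,\|\psi_{\bar b}\|\leq\eta\,\|f'(\zeta)\|/\|f(\zeta)\| . \]
Normalize $f$ so that its largest coefficient is a unit vector, and let $f_0$
be the component of $f$ along that vector. For $|\zeta|\leq1$ we have
$\|f'\|\leq3$. By factoring $f_0$ we also get
$\|f\|\geq|f_0|\geq\frac19\min(1,\delta)^2$, where $\delta$ is the distance
from $\zeta$ to the roots of $f_0$. If $e$ is bad then $\|f\|<3\eta^{1/2}$, so
$\zeta$ lies in one of at most two discs of radius $6\eta^{1/4}$. This proves
\eqref{eq:bad}.

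The rest of the argument is deterministic. Since $\|M\Psi\|\leq\eta\leq\epsilon$,
\begin{equation}
\label{eq:row}
\|z_e\psi_{\bar b}+\psi_b-u_v\|\leq\epsilon\quad\text{for }b\to v,
\qquad u_v:=\frac2{d_v+p_v}\sum_{b\to v}\psi_b .
\end{equation}
Let $a_v:=\max_{b\to v}\|\psi_b\|$. Suppose that no edge at $v$ is bad and that
$a_v\geq C_1\epsilon$, with $C_1$ large. We claim that
\begin{equation}
\label{eq:climb}
a_{v'}\geq r_0^{-1/2}a_v\quad\text{for some neighbour }v'\text{ of }v .
\end{equation}
For the $b$ attaining $a_v$ we have $\|\psi_{\bar b}\|\leq\epsilon$, so
\eqref{eq:row} gives $\|u_v\|\geq a_v-2\epsilon$. If we had
$\|\psi_{\bar b}\|\leq\epsilon$ for all $b\to v$, the corresponding rows of
$S\Psi$ would have norms at most $2\epsilon$. As $\|S_v^{-1}\|\leq D$, that
would force $a_v\leq2D^{3/2}\epsilon$. Hence some $b\to v$ has
$\|\psi_{\bar b}\|>\epsilon$, and therefore $\|\psi_b\|\leq\epsilon$. For this
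$b$, \eqref{eq:row} gives $r_0\|\psi_{\bar b}\|\geq a_v-4\epsilon$, and
\eqref{eq:climb} follows.

Now let $0<\gamma<\frac14$. Since $a_v\leq1$ everywhere, iteration of
\eqref{eq:climb} shows that any vertex with $a_v\geq\eta^\gamma$ is within
distance $2\gamma\log\eta/\log r_0$ of an end of a bad edge. By \eqref{eq:bad}
the expected number of such vertices is at most
$C|\V|\eta^{1/4-C_2\gamma}$, where $C_2=2\log D/\log(1/r_0)$. Thus
\[ \EE\sum_b\|\psi_b\|^2\leq C|\V|\big(\eta^{2\gamma}+\eta^{1/4-C_2\gamma}\big), \]
and we obtain \eqref{eq:weg} by taking $\gamma$ small.
\end{proof}

Dividing \eqref{eq:weg} by $\eta$ and integrating we obtain
\begin{equation}
\label{eq:ui}
\EE\,\big|\tfrac12\log\det(M^*M+\eta^2)-\log|\det M|\,\big|\leq C|\V|\eta^c .
\end{equation}

\noindent
{\bf Remark.} The identity $M=M^T$ ties left singular vectors to right ones.
It plays a similar role in Sj\"ostrand's probabilistic Weyl law for
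multiplicative perturbations \cite{Sj}.

\section{Proofs of Theorems \ref{t:loc} and \ref{t:fixed}}
\label{s:loc}

We start by expressing $\nu_\Gamma$ as an average over phases. This is
Jessen's formula \cite{JT}; for graphs the ergodic argument goes back to
Barra--Gaspard \cite{BG}, see also \cite{CT}. Let $\varphi_e$ be independent
and uniform on $\RR/2\pi\ZZ$, and put
\[ \Phi_\Gamma(y):=\EE\log|\det M(e^{-i\varphi-y\ell})| . \]

\begin{lemm}
\label{l:jessen}
If the lengths are rationally independent, then the limit \eqref{eq:nu} exists
and is a probability measure on $[0,Y]$, and
\begin{equation}
\label{eq:jessen}
\int(y-y')_+\,d\nu_\Gamma(y')=y+\frac{\Phi_\Gamma(y)}{2L},\qquad y\in\RR .
\end{equation}
\end{lemm}

\begin{proof}
Take $\chi,f\in C_{\rm c}^\infty(\RR)$ with $\int\chi=1$. Let $N(\varphi)$ be
the sum of $\chi(\Re\lambda)f(-\Im\lambda)$ over the zeros of
$\lambda\mapsto\det M(e^{-i\varphi-i\lambda\ell})$. By Hurwitz's theorem $N$ is
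continuous on the torus. Weyl's equidistribution theorem gives
\[ \lim_{R\to\infty}\frac1R\sum_{\lambda\in\Res(\Gamma),\ 0<\Re\lambda<R}
f(-\Im\lambda)=\lim_{R\to\infty}\frac1R\int_0^RN(k\ell)\,dk=\EE N
=\frac1{2\pi}\int f''\,\Phi_\Gamma . \]
The last equality holds because $\Delta\log|\det M|/2\pi$ counts the zeros.
Thus $\nu_\Gamma=\Phi_\Gamma''/2L$. The function $\Phi_\Gamma(-\Im\lambda)$ is
subharmonic, so $\Phi_\Gamma$ is convex. By the mean value property it equals
$-2Ly$ for $y<0$, and $\log|\det S|$ for $y>Y$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
Fix $y>0$ and let $z=e^{-i\varphi-y\ell}$. The same formulas define a bounded
operator $M$ on $\Gamma_\infty$. Let $\sigma_y$ be the expectation of the sum,
over $b\to o$, of the spectral measures of $(M^*M)^{1/2}$ at $\delta_b$.

The diagonal entries of $(M^*M)^k$ depend continuously on the data in a ball of
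bounded radius, and $\|M\|\leq2$. Hence local convergence gives, for $\eta>0$,
\[ |\V_n|^{-1}\EE\log\det(M^*M+\eta^2)\longrightarrow
\int\log(x^2+\eta^2)\,d\sigma_y(x). \]
Proposition \ref{p:weg} applies uniformly in $n$, so by \eqref{eq:ui} the same
is true for $\eta=0$, and the limit is finite. Since
$2L/|\V_n|\to\EE\sum_{e\ni o}\ell_e$, Lemma \ref{l:jessen} gives
\begin{equation}
\label{eq:limit}
\lim_{n\to\infty}\int(y-y')_+\,d\nu_{\Gamma_n}(y')
=y+\frac{\int\log x\,d\sigma_y(x)}{\EE\sum_{e\ni o}\ell_e},\qquad y>0 .
\end{equation}
These integrals determine a probability measure on $[0,Y]$, and the theorem
follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fixed}(i)]
Put
\[ u_n(\lambda):=|\V_n|^{-1}\log|\det M(e^{-i\lambda\ell})|,
\qquad \mu_n=\Delta u_n/2\pi . \]
The functions $u_n$ are subharmonic and locally uniformly bounded above, and
$u_n(i)\geq-C$. They therefore lie in a fixed compact subset of
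$L^1_{\rm loc}(\CC)$.

Fix $\lambda\notin\RR$. The means of $|\V_n|^{-1}\tr(M^*M)^k$ converge as
before. Their variances are $\mathcal O(|\V_n|^{-1})$, because distant diagonal
entries are independent. If $\Im\lambda>0$ then $M^{-1}$ is uniformly bounded.
If $\Im\lambda<0$ then $|z_e|=e^{\ell_e\Im\lambda}$ has a bounded density, so
\eqref{eq:ui} applies. In both cases $u_n(\lambda)$ converges in probability to
a number $u(\lambda)$, determined by the local limit and the density. By
Fubini's theorem and compactness, $u_n\to u$ in $L^1_{\rm loc}$ in
probability. Hence $\mu_n\to\Delta u/2\pi$.
\end{proof}

Part (ii) follows from the next example. The mechanism is the instability of
Toeplitz spectra found by Schmidt--Spitzer \cite{SS}. That it can survive the
symmetry $M=M^T$ is known in the physics literature \cite{ZYF}.

\medskip
\noindent
{\bf Example.} Take vertices $a_{l,j}$, $b_{l,j}$, $j\in\ZZ/4\ZZ$, and edges of
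length $1$ joining
\[ a_{l,j}\sim a_{l+1,j},\qquad b_{l,j}\sim b_{l+1,j+1},\qquad
a_{l,j}\sim b_{l,j}. \]
Attach one lead to each $a_{l,j}$. Let $\Gamma_n^\circ$ be the ring with
$l\in\ZZ/n\ZZ$ and $\Gamma_n'$ the tube with $1\leq l\leq n$, where $n\geq3$.
Both satisfy \eqref{eq:ass} and they have the same local limit. But for the
sequence which alternates between them, neither $\mu_n$ nor $\nu_{\Gamma_n}$
converges.

\begin{proof}
By \eqref{eq:vert}, $\det M$ equals $\det(\mathcal A-d\cos\lambda+ip\sin\lambda)$,
where $\mathcal A$ is the adjacency matrix, up to a factor whose exponential
rate is the same for the two families. We decompose this matrix using the
characters $j\mapsto i^{qj}$, $0\leq q\leq3$. For the ring each summand is block
circulant, and its symbol has determinant
\[ f_q(k,\lambda)=(2\cos k-3\cos\lambda+i\sin\lambda)
\big(2\cos(k+\tfrac{q\pi}2)-3\cos\lambda\big)-1 . \]
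Put $I_q(\tau,\lambda):=\frac1{2\pi}\int_0^{2\pi}\log|f_q(k+i\tau,\lambda)|\,dk$.
For almost every $\lambda$ no $f_q(\cdot,\lambda)$ has a real zero. For the ring,
$n^{-1}\log|\det|$ of the $q$th summand then tends to $I_q(0,\lambda)$.

For the tube we conjugate the $q$th summand by a real exponential in $l$. For
any $\tau\in\RR$ this produces the circulant with $k$ replaced by $k+i\tau$,
plus a matrix of bounded norm and rank. Since
$|\det B|^2\leq\det(B^*B+\eta^2)$ for all $\eta>0$, the upper limit of
$n^{-1}\log|\det|$ is at most $\inf_\tau I_q(\tau,\lambda)$. By Jensen's formula
this is strictly smaller than $I_q(0,\lambda)$ if $k\mapsto f_q(k,\lambda)$ has
a nonzero winding number.

We show that this happens for $q=1$ on an open set of $\lambda$. At
$\lambda_0=\frac\pi2-iy$,
\[ f_1=(2\cos k+i\alpha)(-2\sin k-i\beta)-1,\qquad
\alpha=\cosh y-3\sinh y,\quad\beta=3\sinh y . \]
A real $k$ is a zero exactly when
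\[ \beta\cos k+\alpha\sin k=0,\qquad
\frac{4\alpha\beta}{\alpha^2+\beta^2}+\alpha\beta=1 . \]
By continuity the second equation has a solution with $0<\tanh y<\frac16$, and
then $\alpha,\beta>0$. For this $y$ there are exactly two real zeros modulo
$2\pi$, and $\sin k\cos k<0$ at both. With $\xi=2\cos k+i\alpha$, implicit
differentiation gives
\[ \frac{dk}{d\lambda}=
\frac{3\xi^2\cosh y+3\cosh y-\sinh y}{2\xi^2\cos k+2\sin k}. \]
This is a real M\"obius function of $\xi^2$. Its determinant has the sign of
$-\cos k$, while $\Im\xi^2=4\alpha\cos k$. So $\Im\,dk/d\lambda<0$ at both
zeros. The winding number therefore changes by $2$ as $\lambda$ passes
horizontally through $\lambda_0$, and it is nonzero on some open set $U$.

Let $u^\circ$ and $u'$ be any $L^1_{\rm loc}$ limits of $u_n$ along the two
families. We have shown that $u'\leq u^\circ$ almost everywhere, with strict
inequality almost everywhere on $U$. On $\Im\lambda>0$, where $M^{-1}$ is
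bounded, $u'=u^\circ$. Hence $u^\circ-u'$ is not harmonic and $\mu_n$ does not
converge. Finally, \eqref{eq:jessen} holds for these graphs with
$\Phi_\Gamma(y)$ replaced by the mean of $|\V_n|u_n(\cdot-iy)$ over a period.
So $\nu_{\Gamma_n}$ does not converge either.
\end{proof}

\section{Proof of Theorem \ref{t:law}}
\label{s:law}

By Chebyshev's inequality the graphs converge locally, in probability, to the
$d$-regular tree with independent lengths and leads. Their lengths are almost
surely rationally independent. Passing to almost surely convergent
subsequences, Theorem \ref{t:loc} gives the measure $\nu_\rho$. From now on
$\Gamma_n$ is a deterministic sequence with this local limit.

We fix $t>0$ and put
\[ y:=\frac{\rho t}{2d\bar\ell},\qquad \theta_e:=\varphi_e+iy\ell_e,\qquad
I_\rho(t):=\int\Big(t-\frac{2d\bar\ell}{\rho}\,y'\Big)_+d\nu_\rho(y') . \]
Our goal is to find the limit of $I_\rho(t)$ as $\rho\to0$. We first reduce this
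to a recursion on the tree. The use of quaternions for that purpose is a form
of the non-Hermitian cavity method \cite{RP,BCC}.

We regard $\CC$ as a subfield of the quaternions and consider elements
\[ m=x+r,\qquad x=x(m)\in\RR,\qquad r=r(m)=r_1i+r_2j . \]
We treat $r$ as a plane vector, with $r\times\tilde r=r_1\tilde r_2-r_2\tilde r_1$.
The map \eqref{eq:R} extends to such $m$ by
\[ R_\theta m=-\cot\theta-\csc\theta\,(m-\cot\theta)^{-1}\csc\theta . \]
This is the Poincar\'e extension of $R_\theta$ to the half-space $r_2\geq0$.
For $\eta>0$ put $\omega:=-i+\eta j$. Let $\mathcal C$ be the closed convex cone
spanned by $i$ and $\omega$, and let $\ba$ be its unit bisector. The angle of
$\mathcal C$ is less than $\pi$, so $\ba\cdot r\geq c_\eta|r|$ on $\mathcal C$.

\begin{lemm}
\label{l:tree}
For $\rho,\eta>0$ there is a bounded random variable $m$, with
$r(m)\in\mathcal C$ bounded away from $0$, such that
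\begin{equation}
\label{eq:rde}
m\overset{\rm law}{=}\xi\omega+\sum_{k=1}^{d-1}m_k',\qquad
m_k':=R_{\theta_k}m_k .
\end{equation}
Here $\xi$ is a Bernoulli variable with mean $\rho$, $m_k$ are copies of $m$,
$\theta_k$ are copies of $\theta_e$, and all are independent. The $m_k'$ are
also bounded, with $r(m_k')\in\mathcal C$. Moreover, with
$q:=\xi\omega+\sum_{k=1}^dm_k'$,
\begin{equation}
\label{eq:Irho}
\begin{gathered}
I_\rho(t)=t-2\log(d+1)+2\int_0^\infty\Big(\frac\eta{1+\eta^2}-h_\rho(\eta)\Big)d\eta,\\
h_\rho(\eta):=\EE\big[\,r_2(q)/|q|^2\ \big|\ \xi=1\big].
\end{gathered}
\end{equation}
\end{lemm}

\begin{proof}
The constants in this proof may depend on $\rho$. Each edge contributes to
$A=A(\theta)$ a block with real eigenvectors and eigenvalues $\tan(\theta_e/2)$,
$-\cot(\theta_e/2)$. Thus $A$ is bounded and $\Im A\geq c>0$.

Let $A_0$ be the restriction of $A$ to the vertices without leads, and let
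$\Lambda$ be the Schur complement of $A$ onto the $K$ vertices with leads. Then
\[ |\det(p-iA(\bar\theta))|=|\det(A-ip)|=|\det A_0|\,|\det N|,\qquad
N:=\Lambda-i . \]
The function $\det A_0$ is holomorphic and nonzero for $|e^{i\theta_e}|<1$, and
$A_0=id$ at the centre of this polydisc. So
$\EE\log|\det A_0|=(|\V|-K)\log d$, and \eqref{eq:vert} gives
\[ \Phi_\Gamma(y)=-K\log(d+1)+\EE\log|\det N| . \]
By \eqref{eq:jessen}, $I_\rho(t)=t+\lim2\Phi_{\Gamma_n}(y)/K$. Also,
\[ \frac1K\EE\log|\det N|=\int_0^\infty\Big(\frac\eta{1+\eta^2}-h^{(n)}(\eta)\Big)d\eta,
\qquad h^{(n)}(\eta):=\frac\eta K\,\EE\tr(NN^*+\eta^2)^{-1}. \]
The matrix $N$ is bounded and $N^{-1}$ is a compression of $(A-ip)^{-1}$. By
\eqref{eq:wood}, the singular values of $N^{-1}$ are dominated by those of
$M(e^{-i\bar\theta})^{-1}$, up to constants. Proposition \ref{p:weg} then gives
$h^{(n)}(\eta)\leq C\eta^{c-1}$ for $\eta\leq1$. By dominated convergence it
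remains to identify the limit of $h^{(n)}(\eta)$.

Let $\mathbf M:=A+\omega p$ act from the left on quaternion valued functions.
Its Schur complement onto the vertices with leads is $N+\eta j$. Since $N=N^T$,
\[ (N+\eta j)(\bar N-\eta j)=NN^*+\eta^2 . \]
So $h^{(n)}$ is the mean, over these vertices, of the $j$-component of
$-(\mathbf M^{-1})_{vv}$. For a unit vector $\mathbf n\in\RR i+\RR j$,
\begin{equation}
\label{eq:accr}
\Re\langle\psi,\bar{\mathbf n}\mathbf M\psi\rangle
=\big\langle\psi,\big((\mathbf n\cdot i)\Im A+(\mathbf n\cdot\omega)p\big)\psi\big\rangle .
\end{equation}
Taking $\mathbf n=\ba$ we see that $\mathbf M^{-1}$ is bounded uniformly over
all graphs in question, including the infinite tree and its subtrees. It is
then a uniform limit of polynomials in $\mathbf M$ and $\mathbf M^*$, and
$h^{(n)}$ converges to the same quantity on the tree.

Let $m$ be the Schur complement of $\mathbf M$ onto the root of the tree in
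which every vertex has $d-1$ children. It lies in $\RR+\RR i+\RR j$, because
$\mathbf M$ is invariant under transposition combined with the anti-automorphism
fixing $1,i,j$. Eliminating the subtrees of the children gives \eqref{eq:rde}.
On the $d$-regular tree the same elimination gives
$(\mathbf M^{-1})_{oo}=q^{-1}$, so $h^{(n)}\to h_\rho$. Both $m$ and $m_k'$ are
Schur complements at the root of a tree. Hence \eqref{eq:accr}, used for all
$\mathbf n$ in the cone dual to $\mathcal C$, gives the statements about $r$.
\end{proof}

To analyse \eqref{eq:rde} we linearize $R_\theta$. Put
\[ X(m)=(X_0,\dots,X_4):=\Big(\frac{1+|m|^2}2,\frac{1-|m|^2}2,x,r_1,r_2\Big),
\qquad w(m):=\frac r{X_0}, \]
and $\kappa(m):=(1-|w|^2)^{1/2}=(X_1^2+X_2^2)^{1/2}/X_0$. Let
$\theta=\varphi+i\beta/2$, so that for us $\beta=2y\ell$, and let
$m'=R_\theta m$. Under the usual isomorphism of $\mathrm{PSL}_2(\CC)$ with the
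Lorentz group, $X(m')$ is a positive multiple of $G_\theta X(m)$. Here
$G_\theta$ rotates $(X_1,X_2)$ by $2\varphi$, fixes $X_4$, and maps
\[ (X_0,X_3)\mapsto(X_0\cosh\beta+X_3\sinh\beta,\ X_3\cosh\beta+X_0\sinh\beta). \]
We record three consequences.

First, $w(m')$ does not depend on $\varphi$, and $\kappa':=\kappa(m')$ lies
between $e^{-\beta}\kappa(m)$ and $e^\beta\kappa(m)$. Since $X_0+X_1=1$,
\begin{equation}
\label{eq:angle}
X_0(m')=\frac1{1+\kappa'\cos\vartheta}\leq\frac2{1+\cos\vartheta},\qquad
x(m')=\frac{\kappa'\sin\vartheta}{1+\kappa'\cos\vartheta},
\end{equation}
where $\vartheta$ is uniform and independent of $(m,\ell)$. In particular
$\EE|m'|^{1/2}\leq C$, with an absolute constant.

Second, $|m+\tilde m|^2=2[X,\tilde X]$, where $\tilde X=X(\tilde m)$ and
\[ [X,\tilde X]:=X_0\tilde X_0-X_1\tilde X_1+X_2\tilde X_2+X_3\tilde X_3+X_4\tilde X_4 . \]
If $f$ and $g$ are positively homogeneous of degree one, it follows that
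\begin{equation}
\label{eq:flip}
\frac{f(X(m'))\,g(\tilde X)}{|m'+\tilde m|^2}
=\frac{f(G_\theta X)\,g(\tilde X)}{2[G_\theta X,\tilde X]},\qquad
[G_\theta X,\tilde X]=[G_\theta\tilde X,X].
\end{equation}
The last identity is the symmetry between the two ends of an edge.

Third, the mean of $(a+b\cos\vartheta)^{-1}$ is $(a^2-b^2)^{-1/2}$. With
$w'=w(m')$ and $\tilde w=w(\tilde m)$ this gives
\begin{equation}
\label{eq:avg}
\frac1{2\pi}\int_0^{2\pi}\frac{X_0(m')X_0(\tilde m)}{|m'+\tilde m|^2}\,d\varphi
=\frac12\big(|w'+\tilde w|^2-(w'\times\tilde w)^2\big)^{-1/2}.
\end{equation}
If $\gamma$ is the angle between $w'$ and $\tilde w$, the bracket is at least
$(|w'|-|\tilde w|)^2+|w'||\tilde w|(1+\cos\gamma)^2$. So for
$w',\tilde w\in\mathcal C$ the right hand side is at most
$C_\eta/(|w'|+|\tilde w|)$. For $\gamma=0$ it equals
$\frac12(|w'|+|\tilde w|)^{-1}$.

The constants in Proposition \ref{p:weg} degenerate as $\rho\to0$. On the tree,
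independence provides a uniform substitute.

\begin{lemm}
\label{l:dom}
There are $C,c>0$ such that, for all small $\rho$,
\[ 0\leq h_\rho(\eta)\leq C\eta^{c-1}\ \text{ for }\eta\leq1,\qquad
|h_\rho(\eta)-\eta^{-1}|\leq C\eta^{-3/2}\ \text{ for }\eta\geq1 . \]
\end{lemm}

\begin{proof}
If $\xi=1$ then $r_2(q)\geq\eta$, so
$|q^{-1}-(\eta j)^{-1}|\leq\eta^{-1}\min(2,|q-\eta j|/\eta)$. The second bound
now follows from $\EE|m'|^{1/2}\leq C$.

For the first, we can assume that $\rho\leq\frac12$ and $e^\beta\leq2$. Put
$\Pi(\delta):=\PP(\kappa(m)\leq\delta)$. Small $\kappa(m)$ means that $m$ is
close to the semicircle $\{x=0,\ |r|=1,\ r_2\geq0\}$.

We claim that $\Pi(\delta)\leq1-c_0$ for all small $\delta$, with $c_0>0$
depending only on $d$. Suppose that $\Pi(\delta)\geq\frac12$. Then some ball of
radius $\frac14$, centred on the semicircle, contains $m'$ with probability at
least $\frac1{26}$. With probability at least $\frac12\,26^{1-d}$, all $m_k'$ in
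\eqref{eq:rde} lie in that ball and $\xi=0$. In that case
$|m|\geq\frac34(d-1)\geq\frac32$, so $\kappa(m)\geq\frac5{13}$. This proves the
claim.

By \eqref{eq:angle}, for every $x_0\in\RR$,
\begin{equation}
\label{eq:anti}
\PP\big(|x(m')-x_0|\leq\epsilon\ \big|\ m,\ell\big)\leq C(\epsilon/\kappa(m))^{1/2}.
\end{equation}
If $\kappa(m)\leq\delta^2\leq\frac12$ then $|x(m)|\leq2\delta^2$. In
\eqref{eq:rde}, either all $\kappa(m_k)\leq\delta$ or we can apply
\eqref{eq:anti} to a term with $\kappa(m_k)>\delta$. Hence
\[ \Pi(\delta^2)\leq\Pi(\delta)^2+C\delta^{1/2}. \]
For $C'$ large, $\Pi_1(\delta):=\Pi(\delta)+C'\delta^{1/4}$ therefore satisfies
$\Pi_1(\delta^2)\leq\Pi_1(\delta)^2$. By the claim,
$\Pi_1(\delta_0)\leq1-c_0/2$ for a fixed $\delta_0$, and so
$\Pi(\delta)\leq C\delta^{c}$. Using \eqref{eq:anti} once more,
\[ \PP(|x(q)|\leq\epsilon)\leq\Pi(\epsilon^{1/2})+C\epsilon^{1/4}. \]
The variable $x(q)$ is independent of $\xi$ and
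$h_\rho(\eta)\leq\EE\min(\eta^{-1},|x(q)|^{-1})$. The first bound follows, with
a smaller $c$.
\end{proof}

Next we classify the solutions of the recursion without leads. The argument is
related to the contraction method of Froese--Hasler--Spitzer \cite{FHS}, with
the symmetry \eqref{eq:flip} taking the place of weak disorder.

\begin{lemm}
\label{l:rigid}
{\rm(i)} Suppose that a law on $\RR+\mathcal C$ satisfies \eqref{eq:rde0}. Then
either $r=0$ almost surely, or $r\neq0$ almost surely and $r/|r|$ is
deterministic.

\noindent
{\rm(ii)} At most one law on $\CC_+$ satisfies \eqref{eq:rde0}.
\end{lemm}

\begin{proof}
Write $m_k'=R_{\varphi_k}m_k$, $m_0=\sum_{k=2}^dm_k'$ and $q=m_1'+m_0$. Then
$m_0$ and $m_1$ are independent copies of $m$. For a function $f$ we write
$f_0=f(m_0)$ and $f_k'=f(m_k')$.

(i) For real $\varphi$ the vector $r(R_\varphi m)$ is a positive multiple of
$r(m)$. Hence $\PP(r=0)=\PP(r=0)^{d-1}$, and this probability is $0$ or $1$.
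Suppose that it is $0$, and let $f=|r|$, $g=\ba\cdot r$. By \eqref{eq:flip}, the
linearity of $g$, and the exchangeability of the $m_k'$,
\[ \EE\frac{g_1'f_0}{|q|^2}=\EE\frac{f_1'g_0}{|q|^2}
=\sum_{k=2}^d\EE\frac{f_1'g_k'}{|q|^2}
=\EE\frac{g_1'\sum_{k=2}^df_k'}{|q|^2}. \]
The integrands are bounded, since $|q|\geq c_\eta\sum_kf_k'$. As
$f_0\leq\sum_{k\geq2}f_k'$ and $g_1'>0$, equality holds almost surely in the
triangle inequality. So the independent vectors $r(m_2')$ and $r(m_3')$ have the
same direction, and that direction must be deterministic.

(ii) Given two solutions, consider the convex and weakly compact set of their
couplings. The recursion, run with common phases, maps this set continuously to
itself. The Schauder--Tychonoff theorem gives an invariant coupling
$(m,\tilde m)$. Put
\[ f=|m-\tilde m|,\qquad g=(\Im m\,\Im\tilde m)^{1/2}. \]
Applying $R_\varphi$ divides both $f$ and $g$ by $|c(m)c(\tilde m)|$, where
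$c(m)=\cos\varphi-m\sin\varphi$. Also
\[ c(m_1)\,q=(m_0+m_1)\cos\varphi_1+(1-m_0m_1)\sin\varphi_1 \]
is symmetric in $m_0$ and $m_1$. Since $g_0\geq\sum_{k\geq2}g_k'$ and
$f_0\leq\sum_{k\geq2}f_k'$, we obtain
\[ (d-1)\,\EE\frac{f_1'g_2'}{|q\tilde q|}\leq\EE\frac{f_1'g_0}{|q\tilde q|}
=\EE\frac{g_1'f_0}{|q\tilde q|}\leq(d-1)\,\EE\frac{g_1'f_2'}{|q\tilde q|}. \]
The two ends are equal by exchangeability. They are finite: we have
$(f_1')^2\leq4X_0(m_1')X_0(\tilde m_1')$, and \eqref{eq:avg} gives
$\EE[X_0(m_1')\Im m_0/|q|^2]\leq\frac12$, so the second term is at most $1$ by
the Cauchy--Schwarz inequality.

Hence $f_0=\sum_{k\geq2}f_k'$ almost surely. As in (i), this forces the
argument of
\[ R_\varphi m-R_\varphi\tilde m=(m-\tilde m)/(c(m)c(\tilde m)) \]
to be deterministic on the event $m\neq\tilde m$. But the arguments of $c(m)$
and $c(\tilde m)$ are strictly decreasing in $\varphi$. So $m=\tilde m$ almost
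surely.
\end{proof}

Now fix $\eta$ and let $\rho\to0$. By \eqref{eq:angle} the laws in Lemma
\ref{l:tree} are tight. Every limit point is a law on $\RR+\mathcal C$ which
satisfies \eqref{eq:rde0}. The first alternative in Lemma \ref{l:rigid}(i)
corresponds to localization, and we have to exclude it. We do this by taking
logarithms in the recursion, an idea of Aizenman--Sims--Warzel \cite{ASW}.

\begin{lemm}
\label{l:deloc}
No limit point has $r=0$ almost surely.
\end{lemm}

\begin{proof}
Suppose that $r(m)\to0$ in probability along a sequence $\rho\to0$. Let
$\tau(m):=\ba\cdot w(m)$. For each $\rho$, $\log\tau(m)$ is bounded. Since
$(G_\theta X)_3\geq X_3$ and $(G_\theta X)_0\leq e^\beta X_0$, we have
$\tau(m')\geq e^{-\beta}\tau(m)$.

We realize $m$ as the right hand side of \eqref{eq:rde}, and let
$\vartheta_k$, $\kappa_k'$ be as in \eqref{eq:angle}. Put
\[ C_k:=\tan(\vartheta_k/2),\qquad
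\pi_k:=\frac{1+C_k^2}{\sum_{l=1}^{d-1}(1+C_l^2)} . \]
We have $\ba\cdot r(m)\geq\sum_k\ba\cdot r(m_k')$. By concavity of the logarithm,
\[ \log\tau(m)+\log X_0(m)\geq\sum_k\pi_k\log\tau(m_k')
+\sum_k\pi_k\log\frac{X_0(m_k')}{\pi_k}. \]
The weights $\pi_k$ are independent of the $\tau(m_k')$. Taking expectations and
cancelling $\EE\log\tau(m)$ we get
\[ \EE\log X_0(m)\geq-\EE\beta+\EE\sum_k\pi_k\log\frac{X_0(m_k')}{\pi_k}. \]
By assumption $\kappa_k'\to1$, so $m_k'-C_k\to0$ in probability. The bound in
\eqref{eq:angle} allows us to pass to the limit:
\[ \EE\log\Big(1+\Big(\sum_kC_k\Big)^2\Big)\geq
\EE\log\Big(d-1+\sum_kC_k^2\Big). \]
The $C_k$ are independent and symmetric. Jensen's inequality in their signs
bounds the left hand side by $\EE\log(1+\sum_kC_k^2)$, which is finite. As
$d\geq3$, this is a contradiction.
\end{proof}

Lemmas \ref{l:rigid} and \ref{l:deloc} show that \eqref{eq:rde0} has exactly
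one solution $m_+$ on $\CC_+$, as asserted in \S\ref{intr}. They also show that
every limit point is the law of
\begin{equation}
\label{eq:tilt}
\Re m_++(i\cos\alpha+j\sin\alpha)\Im m_+
\end{equation}
for some deterministic $\alpha\in[0,\pi]$. It remains to find $\alpha$. With
$\sm$ as in \eqref{eq:T}, put
\begin{gather*}
H(\alpha,\eta):=|\sm|^2+1+\eta^2+2(\eta\sin\alpha-\cos\alpha)\Im\sm,\\
\mathcal F(\alpha,\eta):=\tfrac t2\cos\alpha+\EE\log H(\alpha,\eta),\qquad
F(\eta):=\max_{0\leq\alpha\leq\pi}\mathcal F(\alpha,\eta).
\end{gather*}
Note that $H\geq\eta^2$ is the limit in law of $|q|^2$ given $\xi=1$.

\begin{lemm}
\label{l:h}
For every $\eta>0$, $\lim_{\rho\to0}h_\rho(\eta)=\frac12F'(\eta)$.
\end{lemm}

\begin{proof}
Take a sequence $\rho\to0$ along which $m$ converges to \eqref{eq:tilt}. We
find $\alpha$ by computing the mean of a current in two ways. Let
$m_0:=q-m_1'$, which is a copy of $m$ independent of $(m_1,\theta_1)$, and put
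\[ \mathcal I:=\EE\,\frac{r(m_1')\times r(m_0)}{|q|^2}
=\EE\,\frac{r(m_1')\times r(q)}{|q|^2}. \]
Summing over the $d$ edges at the root, and using
$\sum_kr(m_k')=r(q)-\xi\omega$, we get
\[ \frac{d\,\mathcal I}\rho
=\EE\Big[\frac{r(q)\times\omega}{|q|^2}\ \Big|\ \xi=1\Big]
\longrightarrow\EE\,\frac{(\eta\cos\alpha+\sin\alpha)\Im\sm}{H(\alpha,\eta)} . \]

On the other hand, let $X=X(m_1)$ and $\tilde X=X(m_0)$. By \eqref{eq:flip},
\[ \mathcal I=\EE\,\frac{(G_{\theta_1}X)_3\tilde X_4-X_4\tilde X_3}
{2[G_{\theta_1}X,\tilde X]}
=\EE\,\frac{\big((G_{\theta_1}X)_3-X_3\big)\tilde X_4}{2[G_{\theta_1}X,\tilde X]}, \]
where we exchanged $X$ and $\tilde X$ in the second term. Since
$(G_\theta X)_3-X_3=\beta(1+\mathcal O(\beta))(G_\theta X)_0$,
\[ \mathcal I=\EE\Big[\beta(1+\mathcal O(\beta))\,
\frac{X_0(m_1')X_0(m_0)}{|q|^2}\,w_2(m_0)\Big]. \]
We integrate in $\varphi_1$ using \eqref{eq:avg}. The result is bounded by
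$C_\eta\beta$. In the limit, $w(m_1')$ and $w(m_0)$ become independent copies
$w,\tilde w$ of a nonzero vector with direction $\alpha$, independent of the
length. Since $d\,\EE\beta=\rho t$,
\[ \frac{d\,\mathcal I}\rho\longrightarrow
\frac t2\,\EE\,\frac{|\tilde w|\sin\alpha}{|w|+|\tilde w|}=\frac t4\sin\alpha . \]

Equality of the two limits says that $\partial_\alpha\mathcal F(\alpha,\eta)=0$.
This derivative is positive at $\alpha=0$ and negative at $\alpha=\pi$. Moreover
$H$ is a concave function of $\cos\alpha$, and $\mathcal F$ is a strictly
concave one. So $\alpha$ is the unique maximum point of
$\mathcal F(\cdot,\eta)$, and it does not depend on the sequence. Uniqueness of
the maximum point also shows that $F$ is $C^1$, with
$F'=\partial_\eta\mathcal F(\alpha,\eta)$. Finally, by bounded convergence,
\[ h_\rho(\eta)\longrightarrow\EE\,\frac{\eta+\sin\alpha\,\Im\sm}{H(\alpha,\eta)}
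=\tfrac12\partial_\eta\mathcal F(\alpha,\eta). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
Lemmas \ref{l:dom} and \ref{l:h} allow us to pass to the limit in
\eqref{eq:Irho}. Since $F(\eta)-\log(1+\eta^2)\to t/2$ as $\eta\to\infty$,
\[ \lim_{\rho\to0}I_\rho(t)=\tfrac t2-2\log(d+1)+F(0+). \]
As $\eta\downarrow0$ the continuous functions $\mathcal F(\cdot,\eta)$ decrease
to $\mathcal F(\cdot,0)$, so $F(0+)=\max_\alpha\mathcal F(\alpha,0)$. With
$s=(1+\cos\alpha)/2$,
\[ H(\alpha,0)=|\sm+i|^2(1-sT). \]
For $m\in\CC_+$, $R_\varphi m$ extends to a holomorphic function of
$e^{2i\varphi}$ in the closed unit disc. It takes values in $\CC_+$ and equals
$i$ at the centre. Hence $\EE\log|\sm+i|=\log(d+1)$, and
\[ \lim_{\rho\to0}I_\rho(t)=\max_{0\leq s\leq1}\big(st+\EE\log(1-sT)\big)
=\int_0^1(t-Q(s))_+\,ds . \]
Here we used that the derivative in $s$ of the expression being maximized is
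$t-Q(s)$, which is decreasing.

This holds for every $t>0$. The functions $I_\rho$ are convex. Their limit is
differentiable, because $Q$ is strictly increasing. So the right derivatives of
$I_\rho$ converge as well, that is,
\[ \nu_\rho\big([0,\rho t/2d\bar\ell\,]\big)\longrightarrow
\big|\{s\in[0,1):Q(s)\leq t\}\big| . \]
Taking $t=Q(s)$ gives \eqref{eq:law}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} M.~Aizenman, R.~Sims and S.~Warzel, \emph{Absolutely continuous
spectra of quantum tree graphs with weak disorder}, Comm. Math. Phys.
\textbf{264} (2006), 371--389.

\bibitem{BG} F.~Barra and P.~Gaspard, \emph{On the level spacing distribution
in quantum graphs}, J. Stat. Phys. \textbf{101} (2000), 283--319.

\bibitem{BS} I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional
limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001), no.~23.

\bibitem{BGn} G.~Berkolaiko and S.~Gnutzmann, \emph{Quantum graph models of
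quantum chaos: an introduction and some recent applications}, arXiv:2604.12690.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to quantum
graphs}, Math. Surveys Monogr. \textbf{186}, AMS, 2013.

\bibitem{BCC} C.~Bordenave, P.~Caputo and D.~Chafa\"\i, \emph{Spectrum of
non-Hermitian heavy tailed random matrices}, Comm. Math. Phys. \textbf{307}
(2011), 513--560.

\bibitem{BC} C.~Bordenave and D.~Chafa\"\i, \emph{Around the circular law},
Probab. Surv. \textbf{9} (2012), 1--89.

\bibitem{CT} Y.~Colin de Verdi\`ere and F.~Truc, \emph{Topological resonances
on quantum graphs}, Ann. Henri Poincar\'e \textbf{19} (2018), 1419--1438.

\bibitem{DP} E.~B.~Davies and A.~Pushnitski, \emph{Non-Weyl resonance
asymptotics for quantum graphs}, Anal. PDE \textbf{4} (2011), 729--756.

\bibitem{EL} P.~Exner and J.~Lipovsk\'y, \emph{Equivalence of resolvent and
scattering resonances on quantum graphs}, Contemp. Math. \textbf{447} (2007),
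73--81.

\bibitem{FHS} R.~Froese, D.~Hasler and W.~Spitzer, \emph{Absolutely continuous
spectrum for the Anderson model on a tree: a geometric proof of Klein's
theorem}, Comm. Math. Phys. \textbf{269} (2007), 239--257.

\bibitem{FS} Y.~V.~Fyodorov and H.-J.~Sommers, \emph{Statistics of resonance
poles, phase shifts and time delays in quantum chaotic scattering}, J. Math.
Phys. \textbf{38} (1997), 1918--1981.

\bibitem{GSS} S.~Gnutzmann, H.~Schanz and U.~Smilansky, \emph{Topological
resonances in scattering on networks (graphs)}, Phys. Rev. Lett. \textbf{110}
(2013), 094101.

\bibitem{HILSS} F.~Haake, F.~Izrailev, N.~Lehmann, D.~Saher and H.-J.~Sommers,
\emph{Statistics of complex levels of random matrices for decaying systems},
Z. Phys. B \textbf{88} (1992), 359--370.

\bibitem{In1} M.~Ingremeau, \emph{Scattering resonances of large weakly open
quantum graphs}, arXiv:2012.08369.

\bibitem{In2} M.~Ingremeau, \emph{A trace formula for scattering resonances of
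unbalanced quantum graphs}, arXiv:2206.12460.

\bibitem{JN} D.~Jakobson and F.~Naud, \emph{On the critical line of convex
co-compact hyperbolic surfaces}, Geom. Funct. Anal. \textbf{22} (2012),
352--368.

\bibitem{JT} B.~Jessen and H.~Tornehave, \emph{Mean motions and zeros of almost
periodic functions}, Acta Math. \textbf{77} (1945), 137--279.

\bibitem{KSc} T.~Kottos and H.~Schanz, \emph{Statistical properties of
resonance widths for open quantum graphs}, arXiv:nlin/0301021.

\bibitem{KS} T.~Kottos and U.~Smilansky, \emph{Chaotic scattering on graphs},
Phys. Rev. Lett. \textbf{85} (2000), 968--971.

\bibitem{LZ} M.~Lee and M.~Zworski, \emph{A Fermi golden rule for quantum
graphs}, arXiv:1602.04866.

\bibitem{LSSS} N.~Lehmann, D.~Saher, V.~V.~Sokolov and H.-J.~Sommers,
\emph{Chaotic scattering: the supersymmetry method for large number of
channels}, Nucl. Phys. A \textbf{582} (1995), 223--256.

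\bibitem{LSZ} W.~T.~Lu, S.~Sridhar and M.~Zworski, \emph{Fractal Weyl laws for
chaotic open systems}, Phys. Rev. Lett. \textbf{91} (2003), 154101.

\bibitem{PW} Z.~Pluha\v r and H.~A.~Weidenm\"uller, \emph{Quantum graphs and
random-matrix theory}, arXiv:1407.1148.

\bibitem{RP} T.~Rogers and I.~P\'erez Castillo, \emph{Cavity approach to the
spectral density of non-Hermitian sparse matrices}, Phys. Rev. E \textbf{79}
(2009), 012101.

\bibitem{SSS} A.~Sah, J.~Sahasrabudhe and M.~Sawhney, \emph{The limiting
spectral law for sparse iid matrices}, arXiv:2310.17635.

\bibitem{SS} P.~Schmidt and F.~Spitzer, \emph{The Toeplitz matrices of an
arbitrary Laurent polynomial}, Math. Scand. \textbf{8} (1960), 15--38.

\bibitem{Sj} J.~Sj\"ostrand, \emph{Eigenvalue distribution for non-self-adjoint
operators with small multiplicative random perturbations}, Ann. Fac. Sci.
Toulouse Math. \textbf{18} (2009), 739--795.

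\bibitem{ZYF} K.~Zhang, Z.~Yang and C.~Fang, \emph{Universal non-Hermitian skin
effect in two and higher dimensions}, Nat. Commun. \textbf{13} (2022), 2496.

\end{thebibliography}

\end{document}
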